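\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}\newcommand{\s}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\cod}{cod}\DeclareMathOperator{\sgn}{sgn}

\title[Positive curvature and torus symmetry: a shorter proof]{Positive curvature and torus symmetry in dimensions 10, 12, 14, and 16: a shorter proof}
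\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amann and Kennard obtained topological restrictions on positively curved manifolds with $T^3$ symmetry in dimensions $10$ and $12$ and with $T^4$ symmetry in dimensions $14$ and $16$. We give a shorter proof of all four theorems. One lemma on circle actions with a fixed-point component of codimension four removes odd cohomology and torsion in every dimension at once. In dimension $12$, the hardest case becomes a colouring of the fixed points by the Fano plane. Two of the conclusions are sharpened.
\end{abstract}

\maketitle

\section*{Introduction}

The Grove symmetry program asks what positive sectional curvature implies about the topology of a manifold with a large isometry group. For torus actions of large rank, the answer is known from work of Grove and Searle \cite{GS}, Fang and Rong \cite{FR}, and Wilking \cite{Wi}. Dessai \cite{De} lowered the rank by one in dimension $8$. Amann and Kennard \cite{AK} then did the same in dimensions $10$ through $16$, where the Wallach manifold $W^{12}$ and the Cayley plane appear as examples.

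This article reproves their main results, Theorems 5.1, 6.2, 7.1, and 8.1 of \cite{AK}. In each statement, $M$ is a closed, simply connected Riemannian manifold with positive sectional curvature. Coefficients are integral, and $T^r$ symmetry means an effective, isometric action of an $r$--torus.

\begin{main}\label{A}
If $M^{10}$ has $T^3$ symmetry, then one of the following holds.
\begin{itemize}
\item $M$ is homeomorphic to $\s^{10}$.
\item $\chi(M)=6$, $H_i(M)\cong H_i(\CP^5)$ for $i\le3$, and $H^{10}(M)$ has a generator $z^3y$ with $z\in H^2(M)$ and $y\in H^4(M)$.
\item $H_*(M)\cong H_*(\CP^5)$, and $H^*(M)$ is generated by classes $z\in H^2(M)$ and $x\in H^4(M)$ with $z^2\in\Z x$.
\end{itemize}
In particular, $H_2(M)$ is $0$ or $\Z$, $H_3(M)=0$, and $\chi(M)=2+4b_2(M)$.
\end{main}

Let $C(6)$ be the largest Euler characteristic of a closed, simply connected, positively curved $6$--manifold with $T^2$ symmetry. The flag manifold $\mathrm{SU}(3)/T^2$ shows that $C(6)\ge6$.

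\begin{main}\label{B}
If $M^{12}$ has $T^3$ symmetry, then either $\chi(M)\in\{2,4,\dots,C(6)\}$, or $M$ is not spin and $7\le\chi(M)\le\frac74C(6)$. Moreover:
\begin{enumerate}
\item If $C(6)=6$, then $\chi(M)\le9$.
\item If $M$ is rationally elliptic, then $\chi(M)\in\{2,4,6,7,8,9,10,12\}$.
\item $|\sigma(M)|\le\chi(M)/7$. So if $\chi(M)\le13$, then $|\sigma(M)|$ is $0$ for even $\chi(M)$ and $1$ for odd $\chi(M)$.
\item If $M$ is spin, then its elliptic genus is constant.
\end{enumerate}
\end{main}

\begin{main}\label{C}
If $M^{14}$ has $T^4$ symmetry, then one of the following holds.
\begin{itemize}
\item $M$ is $3$--connected and $\chi(M)=2$.
\item $H_*(M)\cong H_*(\CP^7)$, and $H^*(M)$ is generated by classes $z\in H^2(M)$ and $x\in H^4(M)$ with $z^2\in\Z x$.
\end{itemize}
\end{main}

\begin{main}\label{D}
If $M^{16}$ has $T^4$ symmetry, then one of the following holds.
\begin{itemize}
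\item $\chi(M)=2$ and $\sigma(M)=0$.
\item $\chi(M)=3$, $\sigma(M)=\pm1$, and $M$ is $2$--connected.
\item $M$ has the cohomology ring of $\HP^4$, so $\chi(M)=5$ and $\sigma(M)=\pm1$.
\item $\chi(M)=9$, $\sigma(M)=\pm1$, $H_i(M)\cong H_i(\CP^8)$ for $i\le4$, $H^{16}(M)$ has a generator $z^5y$ with $z\in H^2(M)$ and $y\in H^6(M)$, and $M$ is not spin.
\end{itemize}
If $M$ is spin, then its elliptic genus is constant.
\end{main}

Two points go beyond \cite{AK}. The first is the bound $|\sigma|\le\chi/7$ in Theorem \ref{B}. The second is the ring in the third case of Theorem \ref{D}, where \cite{AK} obtains $H_{2+4i}(M)=0$ and $b_4=1+2b_3$. We do not revisit the later sections of \cite{AK} on elliptic spaces, biquotients, and the Halperin conjecture.

Later work does not replace these theorems. Krishnan and Wiemeler \cite{KW} show that the manifold in Theorem \ref{A} is a homotopy $\s^{10}$ or $\CP^5$, but their proof starts from that theorem. Kennard, Wiemeler, and Wilking \cite{KWW} and Nienhaus and Wulle \cite{NW} determine the rational cohomology of each fixed-point component. This gives $\chi(M)>0$ under $T^3$ symmetry, but it does not bound the number of components.

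Our proof keeps the plan of \cite{AK}, which is to argue by the smallest codimension of the fixed-point set of an involution, using Wilking's binary codes. It also keeps their containment and codimension two lemmas, which we reprove, and their treatment of codimension six in dimension $16$, apart from the signature. No result of \cite{AK} is assumed. There are three main changes.

First, a circle with a fixed-point component of codimension four forces the cohomology to be torsion-free and concentrated in even degrees (Lemma \ref{lem:even}). The short proof is related to \cite[Theorem 5.1]{Wi} and to the $b_3$ lemma of \cite{KWW}. Afterwards only $b_2$, $b_4$, and $b_6$ remain to be found, and one argument serves in all four dimensions. As in \cite{KW}, we separate cases according to whether such a circle exists. We no longer need the Steenrod square analysis of four-periodic cohomology, Dessai's theorem, or Wilking's results on torus actions on cohomology quaternionic projective spaces.

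Second, in dimension $12$ we label each fixed point by the one character that is missing from its weights modulo two. This carries the same information as the ``club'' of the point in \cite{AK}, but the club analysis reduces to a parity statement and a double count. The computer-generated tables are not needed.

Third, we compute signatures by localization. In \cite{AK} they are derived from the identity $\sigma(M)=\sigma(M^\iota)$ for an involution $\iota$ in the torus, which does not hold for general actions (Remark \ref{rem:sign}). Our substitutes use the graph of invariant two-spheres, as in Goertsches--Wiemeler \cite{GW}, and powers of an equivariant class of degree two, as in Pelayo--Tolman \cite{PT}.

\section{Preliminaries}

Throughout, $M$ is closed, simply connected, and positively curved, of dimension $n=2m$. A torus $T$ of rank $r$ acts effectively by isometries, and $\Gamma\cong\Z_2^r$ is its $2$--torsion subgroup. We write $b_i=b_i(M)$. A manifold has \emph{rank one type} if its integral cohomology ring is that of a sphere or of a complex or quaternionic projective space. Recall that a simply connected homology sphere of dimension at least five is homeomorphic to a sphere, and that a cohomology $\CP^{2k}$ is not spin, by Wu's formula.

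For $g\in T$, the component $M^g_x$ of $M^g$ through $x$ is totally geodesic, $T$--invariant, and of even dimension. By Berger's theorem it contains a fixed point of $T$. Fixed-point components of subtori and of elements of odd order are orientable, hence simply connected by Synge's theorem. We have $\chi(M)=\chi(M^g)=\chi(M^T)$. If $M$ is spin, then the codimensions of the components of an involution in $T$ are congruent modulo four \cite{AB1}. For Smith theory and localization we refer to \cite{AP}.

We use the following three theorems.

\begin{theorem}[Connectedness and periodicity; \cite{Fr}, {\cite[Section 2]{Wi}}]\label{thm:conn}
Let $N$ and $N'$ be closed, totally geodesic submanifolds of codimensions $k\le k'$ in a closed, positively curved manifold $X^n$.
\begin{enumerate}
\item $N\to X$ is $(n-2k+1)$--connected. It is $(n-2k+2)$--connected if $N$ is fixed by a non-trivial isometric circle action.
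\item If $k+k'\le n$, then $N\cap N'$ is non-empty and $N\cap N'\to N'$ is $(n-k-k')$--connected.
\item Suppose $N$ and $X$ are oriented and $N\to X$ is $(n-k-l)$--connected, where $n-k>2l$. Then multiplication $H^i(X)\to H^{i+k}(X)$ by the class dual to $N$ is surjective for $l\le i<n-k-l$ and injective for $l<i\le n-k-l$. The same holds over any field.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{GS}, \cite{FR}, {\cite[Theorem 2]{Wi}}]\label{thm:large}
Let $P^{2k}$ be closed and positively curved, with $T^s$ symmetry.
\begin{enumerate}
\item If $s=k$, then $P$ is equivariantly diffeomorphic to $\s^{2k}$, $\RP^{2k}$, or $\CP^k$ with a linear action.
\item If $P$ is simply connected and $(2k,s)$ is $(8,3)$, $(10,4)$, or $(12,4)$, then $P$ has rank one type.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{Wi}}]\label{thm:sphere}
Let $T^3$ act smoothly and effectively, with a fixed point, on a closed, $3$--connected $10$--manifold. Suppose the fixed-point set of each element of prime order $p$ is a mod $p$ homology sphere. Then the manifold is a homology sphere.
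\end{theorem}

\begin{remark}\label{rem:RP}
No component $P$ of the fixed-point set of an involution $\iota\in T$ is $\RP^{2k}$, $k\geq1$, with a linear action. To see this, choose a circle $K\subseteq T$ containing $\iota$. It acts non-trivially on $P$, since $P$ is not orientable. So some $g\in K$ with $\iota\in\inner g$ acts on $P$ as a non-trivial linear involution. Then $P^g$ has a component of odd dimension. This is a component of $M^g$, which is impossible. In particular, two-dimensional components of $M^\iota$ are spheres.
\end{remark}

At $x\in M^T$, the tangent space splits into $m$ planes on which $T$ acts by weights, defined up to sign and possibly zero. The \emph{word} of $\iota\in\Gamma$ at $x$ is the set of planes on which $\iota$ acts as $-1$. The words form a binary linear code of length $m$ and dimension $r$. The \emph{size} $|\iota|_x$ of the word equals $\frac12\cod M^\iota_x$. Theorem \ref{thm:conn}(2) gives
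\begin{equation}\label{eq:Frankel}
|\iota|_x+|\iota|_y\le m\quad\Longrightarrow\quad M^\iota_x=M^\iota_y .
\end{equation}
Each coordinate lies in at most half of the words, so
\begin{equation}\label{eq:avg}
\textstyle\sum_{\iota\in\Gamma}|\iota|_x\le2^{r-1}m .
\end{equation}
If the word of $\iota$ contains no other non-zero word, then $\iota$ is the only involution that acts trivially on $M^\iota_x$. In that case $M^\iota_x$ has $T^{r-1}$ symmetry, and deleting the coordinates of $\iota$ leaves a code of dimension $r-1$.

We need three standard facts on codes \cite{MS}.
\begin{itemize}
\item[(C1)] Let $(m,r)=(5,3)$, with no word of size one. Either two words of size two overlap, or the non-zero words are two disjoint words of size two, their sum, and four words of size three. Indeed, a parity-check matrix has five non-zero columns in $\F_2^2$. Either three are equal, or the multiplicities are $2,2,1$.
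\item[(C2)] Let $(m,r)=(6,3)$, with all non-zero sizes at least three. Then the coordinates are six distinct non-trivial characters of $\Gamma$, and the non-zero sizes are three and four.
\item[(C3)] Let $(m,r)$ be $(7,4)$ or $(8,4)$, with all non-zero sizes at least $m-4$. Then the code is the Hamming code or the extended Hamming code. The first has seven words of size three, seven of size four, and one of size seven. The second has fourteen words of size four and one of size eight. In both, deleting the coordinates of a shortest word leaves the code of all even words of length four.
\end{itemize}

\begin{lemma}[Containment lemma, after \cite{AK}]\label{lem:contain}
Let $\iota_1,\iota_2,\iota_3$ be the involutions of a subgroup $H\cong\Z_2^2$ of $\Gamma$. Let $x\in M^T$, $N_i=M^{\iota_i}_x$, and $L=M^H_x$. If $\cod L\le m+2$ and the intersections $N_i\cap N_j$ are connected, then
\[\chi(M)=\chi(N_1)+\chi(N_2)+\chi(N_3)-2\chi(L).\]
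\end{lemma}

\begin{proof}
If $y\in M^T$ lies in no $N_i$, then \eqref{eq:Frankel} gives
$3(m+1)\le\sum_i(|\iota_i|_x+|\iota_i|_y)\le\cod L+2m$, a contradiction. So the $N_i$ cover $M^T$, and any two of them meet in $L$.
\end{proof}

\section{Signature lemma}\label{sec:sign}

We use two consequences of the $G$--signature theorem \cite{AS} (see also \cite{De,HS}). For a circle $K\subseteq T$,
\begin{equation}\label{eq:AS}
\textstyle\sigma(M)=\sum_F\sigma(F),
\end{equation}
where $F$ runs over the components of $M^K$, oriented so that the normal weights are positive. For an involution $\iota\in T$, the signature of $M$ equals that of a transverse self-intersection of $M^\iota$.

\begin{remark}\label{rem:sign}
The circle in \eqref{eq:AS} cannot be replaced by its involution. Take the actions $[z_0:tz_1:tz_2]$ and $[z_0:tz_1:t^{-1}z_2]$ on $\CP^2$, and form their equivariant connected sum at $[1:0:0]$. The result is $\CP^2\#\CP^2$, which has signature two. The fixed-point set of the involution is a pair of two-spheres.
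\end{remark}

\begin{lemma}[Signature lemma]\label{lem:sign}
Suppose $M^T$ has no odd rational cohomology. Let $P\subseteq M$ be a closed, invariant submanifold with no odd rational cohomology. Suppose $z\in H^2(M;\R)$ satisfies $z^{q-1}|_P\ne0$, where $4(q-1)<n$. Then $|\sigma(M)|\le\chi(M)-2q$. In particular, $|\sigma(M)|\le\chi(M)-2$.
\end{lemma}

\begin{proof}
Choose a circle $K$ with $M^K=M^T$. Use real coefficients, and set the generator of $H^2(BK)$ equal to one. On $V=H^*(M^T)$, which has dimension $\chi(M)$, define
\[B(a,b)=\sum_F\int_F\frac{ab}{e_F},\]
where $e_F$ is the equivariant Euler class of the normal bundle of $F$. The constant term of $e_F$ is positive, so $e_F$ is the square of a unit. Hence $B$ is isomorphic to the sum of the Poincar\'e pairings of the $F$. It is non-degenerate, and its signature is $\sigma(M)$ by \eqref{eq:AS}.

Lift $z$ to $\hat z\in H^2_K(M)$. By the localization formula \cite{AB2}, $B$ vanishes on the span of $1,\hat z,\dots,\hat z^{q-1}$, since their products have degree less than $n$. These classes are linearly independent in $V$, because they extend to a basis of the free module $H^*_K(P)$. So $B$ has an isotropic subspace of dimension $q$, and the bound follows. For the last claim, take $q=1$ and let $P$ be a fixed point.
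\end{proof}

\section{Low codimension lemmas}

\begin{lemma}[Codimension two lemma, after \cite{AK}]\label{lem:two}
Let $n\ge6$, and let $N\subseteq M$ be closed and totally geodesic of codimension two. Then $H^*(M)$ is torsion-free and concentrated in even degrees, and $b_2=b_4=\dots=b_{n-2}$. If $N$ is a fixed-point component of an involution $\iota\in T$ and $r\ge2$, then $M$ is a cohomology $\s^n$ or $\CP^m$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{thm:conn}(3) with $l=1$, applied over every field. It gives $\chi(M)-\chi(N)=b_2$. The other components of $M^\iota$ are points by \eqref{eq:Frankel}, so there are $b_2$ of them.

Suppose $y$ and $z$ are two such points, and take $\tau\in\Gamma\setminus\inner\iota$. The sizes of $\tau$ and $\tau\iota$ at $y$ and $z$ add up to $2m$. So we may assume $|\tau|_y+|\tau|_z\le m$, and then $y$ and $z$ lie in one component $N'$ of $M^\tau$. Since $\tau$ preserves the orientation of $N$, the intersection $L=N\cap N'$ has codimension two in $N'$. The inclusion $L\to N'$ is $(\dim L)$--connected. By duality, the connected manifold $N'\setminus L$ has no mod $2$ homology above degree one, so its Euler characteristic is at most one. But this number counts the fixed points of $\iota$ in $N'\setminus L$, a contradiction.

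Hence $b_2\le1$. Periodicity and Poincar\'e duality now determine the ring.
\end{proof}

\begin{lemma}[Even cohomology lemma]\label{lem:even}
Let $n\ge10$. If a circle $K\subseteq T$ has a fixed-point component $N$ of codimension four, then $H^*(M)$ is torsion-free and concentrated in even degrees.
\end{lemma}

\begin{proof}
Fix a prime $p$ and use coefficients in $\F_p$. We must show that the odd cohomology vanishes. The inclusion $N\to M$ is $(n-6)$--connected, so by periodicity it suffices to treat degrees three and five. By Lemma \ref{lem:two}, we may assume that $N$ is a component of $M^{\Z_p}$, where $\Z_p\subseteq K$.

Put $U=M\setminus N$ and $Z=U^{\Z_p}$. By Theorem \ref{thm:conn}(2) and Remark \ref{rem:RP}, $Z$ consists of points and two-spheres, so $H^5_K(Z)=0$. By duality, $H^j(U)\cong H_{n-j}(M,N)=0$ for $j\ge6$. Hence $H^j(U,Z)=0$ for $j\ge6$.

Let $t$ generate $H^2(BK)$. The Gysin sequence shows that multiplication by $t$ is injective on $H^j_K(U,Z)$ for $j\ge5$. These groups vanish for large $j$, since the isotropy groups on $U\setminus Z$ have order prime to $p$. So $H^5_K(U,Z)=0$, and therefore $H^5_K(U)=0$. The Thom isomorphism gives $H^5_K(M,U)\cong H^1_K(N)=0$. We conclude that
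\[H^5_K(M)=0.\]

For $j\le4$, the group $H^j_K(M)$ injects into $H^*_K(N)=H^*(N)[t]$, so multiplication by $t$ is injective on it. For $j=3$ this gives $H^3_K(M)=0$. For $j=2$ and $j=4$, the Gysin sequence shows that $H^{j+1}_K(M)\to H^{j+1}(M)$ is onto. Thus $H^3(M)=H^5(M)=0$.
\end{proof}

Call $M$ \emph{standard} if it has rank one type, or if $m$ is odd, $H_*(M)\cong H_*(\CP^m)$, and $H^*(M)$ is generated by $H^2(M)$ and $H^4(M)$. From now on, $(n,r)$ is one of $(10,3)$, $(12,3)$, $(14,4)$, and $(16,4)$.

\begin{lemma}[Codimension four lemma]\label{lem:four}
If a circle in $T$ has a fixed-point component $N$ of codimension four, then either $M$ is standard, or $n=12$, $\chi(M)\in\{4,6\}$, and $b_6=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:two}, we may assume that no word has size one. Then $N$ is a component of $M^\iota$, where $\iota$ is the involution in the circle. By Lemma \ref{lem:even} and the Smith inequalities, the fixed-point sets of involutions have no odd mod $2$ cohomology, and $M^T$ has no odd rational cohomology. So all their components are simply connected and have positive Euler characteristic.

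\smallskip\emph{Reduction to Betti numbers.}
Let $e\in H^4(M)$ be dual to $N$. Multiplication by $e$ maps $H^2$ onto $H^6$, and it is an isomorphism $H^i\to H^{i+4}$ for $2<i<n-6$. Comparing the Betti numbers of $M$ and $N$ gives
\begin{equation}\label{eq:d}
b_6\le b_2,\qquad d:=\chi(M)-\chi(N)=b_4+b_6,\qquad b_4=b_6\ \text{ if $m$ is odd.}
\end{equation}
It suffices to prove that
\begin{equation}\label{eq:goal}
b_2=b_6\le b_4\le1 .
\end{equation}
Indeed, if $b_4=0$, then $M$ is a homology sphere. If $b_4=1$, then duality shows that $e$ divides a generator of $H^n(M)$: use $H^6=eH^2$ if $b_2=1$, and $H^8=eH^4$ if $b_2=0$. So $e$ generates $H^4(M)$. Periodicity and duality then show that $M$ is standard.

\smallskip\emph{A second component.}
Let $k$ be the smallest size of an element of $\Gamma\setminus\inner\iota$ at any fixed point. We have $k\le m/2$, by (C1) if $n=10$ and by \eqref{eq:avg} otherwise. Let $N'$ be any component of codimension $2k$ of such an element, and put $n'=\dim N'\ge6$. By minimality, $N'$ is not contained in $N$ and has $T^2$ symmetry. The intersection $L=N\cap N'$ is connected, of codimension two or four in $N'$.

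Write $b_i'=b_i(N')$ and $d'=\chi(N')-\chi(L)$. The numbers $d$ and $d'$ are the Euler characteristics of the parts of $M^T$ and $(N')^T$ outside $N$. Hence $0\le d'\le d$. There are two possibilities.
\begin{itemize}
\item[(i)] $L$ has codimension two. By Lemma \ref{lem:two}, $N'$ is a cohomology sphere or complex projective space, and $d'=b_2'$.
\item[(ii)] $L$ has codimension four. Then $L\to N'$ is $(\dim L)$--connected, so $d'=b_2'+b_4'$, and Theorem \ref{thm:conn}(3) applies with $l=0$.
\end{itemize}
In both cases $b_2'\le b_4'\le1$. To check this in (ii), note that the periodicity class $u$ spans $H^4(N';\Q)$. If $n'\equiv2\bmod4$, then $b_2'=b'_{n'-4}=b_4'$. Otherwise, write $ab=\beta(a,b)u$ for $a,b\in H^2(N';\Q)$. If $b_2'>0$, then $u\ne0$ and $\beta$ is non-degenerate by duality. Associativity gives $\beta(a,b)c=\beta(b,c)a$, so $b_2'=1$.

\smallskip\emph{Case 1: $k<m/2$.}
If $m$ is odd, then $N'\to M$ is $3$--connected, so $b_2=b_2'\le1$. By \eqref{eq:d}, $b_4=b_6\le b_2\le d'\le d=2b_4$, and \eqref{eq:goal} follows.

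If $m$ is even, then $N'\to M$ is $5$--connected, so $b_2=b_2'$ and $b_4=b_4'$. It remains to see that $b_6\ge b_2$. In (i), the cube of a non-zero class of degree two is non-zero on $N'$. In (ii), we use $d\ge d'$.

\smallskip\emph{Case 2: $k=m/2$.}
Here $n$ is $12$ or $16$. By \eqref{eq:avg}, at each fixed point in $N$ at least $2^r-m$ of the $2^r-2$ elements of $\Gamma\setminus\inner\iota$ have size $k$. By \eqref{eq:Frankel}, each element has at most one component of codimension $2k$.

Suppose $d=0$. Then $M^T\subseteq N$, $b_4=b_6=0$, and $\chi(M)=2+2b_2$. Every $N'$ has $d'=0$, hence $\chi(N')=2$. Summing over all $N'$ gives
\[(2^r-m)\,\chi(M)\le2(2^r-2).\]
So $\chi(M)\le6$ if $n=12$, and $\chi(M)=2$ if $n=16$. Both are allowed by the lemma.

Suppose $d>0$, and let $y\in M^T\setminus N$. Then $|\iota|_y\ge m-1$. Some $\tau\notin\inner\iota$ has its word inside that of $\iota$, so $|\iota|_y=|\tau|_y+|\tau\iota|_y\ge m$. Thus $|\iota|_y=m$, and every other involution has size $k$ at $y$. By (C2), $n=16$. By \eqref{eq:Frankel}, every $N'$ contains every such $y$, so $d'=d$.

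At a fixed point in $N$, the words disjoint from $\iota$ form a subspace of dimension two or three. It cannot contain all of the eight or more words of size four. So some $N'$ is of type (i), and $d=1$. The subspace is supported on six coordinates, so it does contain a word of size four. Hence some $N'$ is of type (ii), and it has $b_2'=0$ and $\chi(N')=3$. By Theorem \ref{thm:large}(1), this $N'$ is fixed by a circle. Therefore $N'\to M$ is $2$--connected and $b_2=0$. Now \eqref{eq:d} gives \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:four}
If $n\in\{14,16\}$ and some non-zero word has size at most two, then $M$ is standard.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:two} and \ref{lem:four}, we may assume that $T$ acts almost effectively on a component $N$ of codimension four. Then $N$ has rank one type by Theorem \ref{thm:large}(2). The inclusion is $(n-7)$--connected and $n-7\ge m$. By Poincar\'e duality, $M$ has rank one type too.
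\end{proof}

\section{Dimension 10}

\begin{proof}[Proof of Theorem \ref{A}]
A standard manifold satisfies the first or third conclusion. By Lemmas \ref{lem:two} and \ref{lem:four}, we may therefore assume that no word has size one and that no circle fixes a submanifold of dimension six.

Let $N$ be a six-dimensional fixed-point component of an element of $T$. Such components exist by (C1). The inclusion $N\to M$ is $3$--connected, and $N$ is $\s^6$ or $\CP^3$ with a linear action by Theorem \ref{thm:large}(1). So $H_2(M)\cong H_2(N)$, $H_3(M)=0$, and $\chi(N)=2+2b_2$.

Next we show that $\chi(M)=2+4b_2$. If two words of size two overlap at some fixed point, apply Lemma \ref{lem:contain}. The three $N_i$ have dimension six and $L$ is $\s^4$ or $\CP^2$, so
\[\chi(M)=3(2+2b_2)-2(2+b_2)=2+4b_2 .\]
Otherwise, (C1) gives two six-dimensional components $N_1$ and $N_2$, which meet in a two-sphere. It also shows that each fixed point has only one word of size at least four. By \eqref{eq:Frankel}, $M^T\subseteq N_1\cup N_2$, so $\chi(M)=2(2+2b_2)-2=2+4b_2$.

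If $N=\CP^3$, let $z$ generate $H^2(M)$ and let $y$ be dual to $N$. Then $z^3y$ generates $H^{10}(M)$, and the second conclusion holds.

If $N=\s^6$, then $M$ is $3$--connected and $\chi(M)=2$. Let $g\in T$ have prime order $p$. If $M^g$ has a component of dimension eight, then $M$ is a homology sphere by Lemma \ref{lem:two}. Otherwise, each component is a point, a simply connected manifold of dimension two or four, or $\s^6$. For $p=2$, this uses Theorem \ref{thm:large}(1) and Remark \ref{rem:RP}, since a word of size three contains no other non-zero word. So $M^g$ has no odd mod $p$ cohomology. As $\chi(M^g)=2$, it is a mod $p$ homology sphere. Theorem \ref{thm:sphere} completes the proof.
\end{proof}

\section{Dimension 12}

We prove Theorem \ref{B}, except for part (4), which is in Section \ref{sec:elliptic}. The first lemma settles the case of small codimension.

\begin{lemma}
If some non-zero word has size at most two, then either $M$ has rank one type, or $\chi(M)\in\{4,6\}$ and $\sigma(M)=0$.
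\end{lemma}

\begin{proof}
By Lemmas \ref{lem:two} and \ref{lem:four}, we may assume that no word has size one and that $T$ acts almost effectively on every eight-dimensional component of an involution. Each such component has rank one type, and its inclusion is $5$--connected. Let $N_1\subseteq M^{\iota_1}$ be one of them. Then $H^*(M)$ is torsion-free and concentrated in even degrees, $b_2\le b_4\le1$, and $d:=\chi(M)-\chi(N_1)=b_4+b_6$. If $d=0$, then $M$ is a homology sphere.

If $d>0$, then $\iota_1$ has size at least five at some fixed point. By (C2), another involution has an eight-dimensional component $N_2$. Apply Lemma \ref{lem:contain} at a fixed point of $L=N_1\cap N_2$, whose inclusion into $N_1$ is $4$--connected. If $\dim L=4$, then $N_3=L$ and $\chi(L)=2+b_2$. If $\dim L=6$, then $\dim N_3=8$, $\chi(L)=2+2b_2$, and $b_4=b_2$. In both cases
\[d=\chi(N_2)+\chi(N_3)-2\chi(L)=b_2+b_4 .\]
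So $b_6=b_2$. Restriction to $N_1$ and duality show that $M$ has rank one type.
\end{proof}

For the rest of the section, assume that all non-zero words have size at least three. View the seven non-trivial characters of $\Gamma$ as the points of the Fano plane. Each involution corresponds to a line $\ell$, namely the characters that are trivial on it. The \emph{class} of a weight is its restriction to $\Gamma$. By (C2), each fixed point $x$ is isolated and its weights have six distinct classes. Call the missing point of the plane the \emph{colour} of $x$. Let $n_a$ be the number of fixed points of colour $a$.

Consider the involution belonging to $\ell$. Its component through $x$ has dimension six if the colour of $x$ is off $\ell$, and dimension four otherwise. By \eqref{eq:Frankel}, the fixed points with colours off $\ell$ lie in a single component $N_\ell$. If there are none, we let $N_\ell$ be empty. Call a non-empty $N_\ell$ \emph{flat} if a circle fixes it. By Theorem \ref{thm:large}(1) and Remark \ref{rem:RP}, a non-flat $N_\ell$ is $\s^6$ or $\CP^3$ with a linear action. Likewise, the four-dimensional components are $\s^4$ or $\CP^2$ with linear actions. In all cases $N_\ell$ is simply connected with $T^2$ symmetry.

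The two fixed points of $\s^4$ have the same weights, hence the same colour. The three fixed points of $\CP^2$ have weights $\{v,w\}$, $\{v,v-w\}$, and $\{w,v-w\}$, hence the three colours on $\ell$. Since any two colours lie on a line,
\begin{equation}\label{eq:parity}
\text{all seven numbers $n_a$ have the same parity.}
\end{equation}
Each colour lies off four lines, so
\begin{equation}\label{eq:count}
\textstyle 4\chi(M)=\sum_\ell\chi(N_\ell).
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}, Euler characteristic]
By \eqref{eq:count}, $\chi(M)\le\frac74C(6)$. By \eqref{eq:parity}, $\chi(M)$ is even or at least seven. If two colours occur, then some involution has components of dimensions four and six, so $M$ is not spin. If only one occurs, then $\chi(M)=\chi(N_\ell)$ for some $\ell$, and this is even and at most $C(6)$. The first assertion follows.

Suppose $C(6)=6$, so that $\chi(M)\le10$. If $\chi(M)=10$, then all $n_a$ are even, and some $n_a$ is zero. Each line $\ell$ through $a$ carries $10-\chi(N_\ell)\ge4$ fixed points. The three lines together carry at least $12$, a contradiction. This proves (1).

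For (2), recall from \cite[Section 32]{FHT} that a simply connected, rationally elliptic $2k$--manifold with $\chi>0$ has positive integers $\alpha_i$ and $\beta_i\ge2\alpha_i$ with
\[\textstyle\sum(\beta_i-\alpha_i)=k,\qquad\chi=\prod\beta_i/\alpha_i .\]
Note that $\beta_i/\alpha_i\le2^{\beta_i-\alpha_i}$, so $\chi\le2^k$. Fixed-point components of circle actions inherit rational ellipticity \cite[Section 3.3]{AP}. Hence every $\chi(N_\ell)\le8$, and $\chi(M)\le14$ by \eqref{eq:count}.

Now take $k=6$, so that all $\beta_i\le12$. Then $13$ does not divide $\chi(M)$. If $11$ does, then some $(\alpha_i,\beta_i)$ is $(5,11)$. There are then no other factors, and $\chi(M)=11/5$, which is absurd. If $7$ does, then some $\beta_i=7$ with $\alpha_i\le3$, and $\chi(M)\le7\cdot2^{\alpha_i-1}/\alpha_i<14$. So $\chi(M)$ is not $11$, $13$, or $14$.
\end{proof}

The signature requires the integral weights. A rational plane of weights reduces modulo two to a line of the Fano plane. So the weights at a fixed point are pairwise independent, and at most three are coplanar. Each weight $w$ is therefore tangent to an \emph{edge}: a two-sphere that is a fixed-point component of a subtorus of corank one, with weight $\pm w$ at both of its fixed points. An edge of class $u$ starting at colour $a$ lies in a four-dimensional component for the line $\{a,u,a+u\}$. So it ends at colour $a$ or $a+u$.

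In particular, at most one edge at a fixed point leads to any given other colour. The fixed points of $\s^6$ are joined by three edges, and any two fixed points of $\CP^3$ are joined by one. Hence
\begin{equation}\label{eq:flat}
\text{a non-flat $N_\ell$ has one colour, or is $\CP^3$ with four distinct colours.}
\end{equation}
The tangent weights of a flat $N_\ell$ lie in a fixed plane, the annihilator of the circle. If two flat lines meet at $u$, then at all fixed points with colours off both lines, the weight of class $u$ spans the intersection of the two planes.

\begin{proof}[Proof of Theorem \ref{B}, signature]
\emph{Case 1: some $N_\ell$ has exactly one colour $a$.}
Then $n_a\ge2$. We show that $\sigma(M)=0$.

Suppose another colour $b$ occurs. Then $b\in\ell$, so $u=a+b$ is off $\ell$. The two lines missing $a$ and $b$ meet at $u$, and they are flat by \eqref{eq:flat}. So the weights of class $u$ at the fixed points of $N_\ell$ are all multiples of one linear form $w$. They are normal to $N_\ell$. Up to sign, $\sigma(M)$ is the self-intersection number of $N_\ell$. By localization, this is the sum over $x\in N_\ell^T$ of the product of the normal weights divided by the product of the tangent weights, with signs. Every term vanishes at a generic point of $\ker w$, so $\sigma(M)=0$.

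Suppose $a$ is the only colour. If a circle $K$ fixes $N_\ell$, then $M^K=N_\ell$, and $\sigma(M)=0$ by \eqref{eq:AS}. Otherwise $\chi(M)=\chi(N_\ell)\le4$. The edges of a fixed class $u\ne a$ pair off the fixed points. There are at most two such edges, so some circle $K$ fixes them. Each component of $M^K$ has even Euler characteristic and dimension two, four, or six. Those of dimension four are spheres by Theorem \ref{thm:large}(1). Again $\sigma(M)=0$.

\smallskip\emph{Case 2: no $N_\ell$ has exactly one colour.}
If $n_a\ge2$, then the four lines missing $a$ are flat by \eqref{eq:flat}. Each $u\ne a$ lies on two of them. So for every $a$, the direction of the weight of class $u$ is the same at all points of colour $a$.

Let $e_x$ be the equivariant Euler class of $T_xM$. It is the product of the weights at $x$, a polynomial on the Lie algebra $\mathfrak t$. For points of colour $a$, the $e_x$ are all multiples of one polynomial $E_a$. At generic points of $\mathfrak t$, formula \eqref{eq:AS} reads
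\[\sigma(M)=\sum_x\sgn e_x=\sum_a\kappa_a\sgn E_a,\]
where the $\kappa_a$ are integers with $|\kappa_a|\le n_a$.

If an edge of weight $w$ joins $x$ to $y$, then $e_x/w\equiv-e_y/w\not\equiv0\bmod w$. So $e_x$ and $e_y$ have opposite signs near a generic point of $\ker w$. For $a\ne b$, the edges of class $a+b$ pair off the points of colours $a$ and $b$. If none joins the two colours, then $\kappa_a=\kappa_b=0$. Otherwise all these edges have one direction $D_{ab}$, and
\begin{equation}\label{eq:wall}
\kappa_a\sgn E_a+\kappa_b\sgn E_b=0\quad\text{near a generic point of }\ker D_{ab}.
\end{equation}
Thus all $|\kappa_a|$ equal one number $\kappa\le\chi(M)/7$. We show that $|\sigma(M)|=\kappa$. We may assume $\kappa>0$, so that all $D_{ab}$ are defined.

For distinct colours $a,b,c$, the directions $D_{ab},D_{bc},D_{ca}$ are coplanar. If $a,b,c$ are collinear, these are the weights of a $\CP^2$. If not, they are tangent to $N_\ell$ for $\ell=\{a+b,b+c,c+a\}$. This is either flat or a linear $\CP^3$, and the claim holds in both cases.

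It follows that there are $p_a\in\mathfrak t^*$ such that $p_a-p_b$ spans $D_{ab}$. To construct them, fix a colour $o$ and vectors $v_a$ spanning $D_{oa}$. Then $D_{ab}$ is spanned by $v_a-\lambda_{ab}v_b$, where $\lambda_{ab}\lambda_{ba}=1$. If $v_a,v_b,v_c$ are independent, coplanarity says that $\lambda_{ab}\lambda_{bc}\lambda_{ca}=1$. If they are dependent, any fourth vector $v_f$ lies outside their plane, and the three identities involving $f$ multiply to the same identity. So we can rescale the $v_a$ to make every $\lambda_{ab}=1$. Put $p_o=0$ and $p_a=v_a$.

Now choose $E_a=\prod_{b\ne a}(p_a-p_b)$. Then $E_a$ and $E_b$ have opposite signs near a generic point of $\ker D_{ab}$, so \eqref{eq:wall} gives $\kappa_a=\kappa_b$. At a generic point of $\mathfrak t$, order the colours by the values of the $p_a$. The seven signs $\sgn E_a$ then alternate, so $|\sigma(M)|=\kappa$.

This proves $|\sigma(M)|\le\chi(M)/7$. The rest of (3) follows from $\sigma(M)\equiv\chi(M)\bmod2$.
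\end{proof}

\section{Dimension 14}

The following count is used in both remaining dimensions.

\begin{lemma}\label{lem:hamming}
Suppose $n\in\{14,16\}$ and all non-zero words have size at least $m-4$. Then every eight-dimensional component $N$ of an involution has $T^3$ symmetry and $\chi(N)\le3$.
\end{lemma}

\begin{proof}
By (C3), the fixed points are isolated, $N$ has $T^3$ symmetry, and the induced code at each fixed point of $N$ consists of the even words of length four. So each fixed point lies in a four-dimensional component for six of the seven induced involutions of $N$. Each involution has at most one such component, by Theorem \ref{thm:conn}(2). That component has $T^2$ symmetry, hence at most three fixed points. Thus $6\chi(N)\le21$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Corollary \ref{cor:four}, we may assume that all non-zero words have size at least three. Fix $x\in M^T$, and consider the seven eight-dimensional components through $x$. Their inclusions are $3$--connected. By Lemma \ref{lem:hamming} and Theorem \ref{thm:large}(2), each is a cohomology $\s^8$ or $\HP^2$. So $M$ is $3$--connected.

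If another fixed point $y$ is missed by one of these components, then the corresponding involution has size seven at $y$, by \eqref{eq:Frankel} and (C3). So $y$ is missed by at most one of them, and
\[7+6(\chi(M)-1)\le7\cdot3 .\]
Since $\chi(M)$ is positive and even, it equals two.
\end{proof}

\section{Dimension 16}

We prove Theorem \ref{D}, apart from the elliptic genus. By Corollary \ref{cor:four}, we may assume that all non-zero words have size at least three. A code of dimension four with this property has at least seven non-zero coordinates. So $M^T$ consists of points and two-spheres, and Lemma \ref{lem:sign} applies. In particular, $\chi(M)\ge2$. Moreover, $\sigma(M)=0$ if $\chi(M)=2$, and $\sigma(M)=\pm1$ if $\chi(M)=3$.

\begin{lemma}
If some word has size three, then the first or fourth conclusion of Theorem \ref{D} holds.
\end{lemma}

\begin{proof}
Let $|\iota_1|_x=3$. Deleting the coordinates of $\iota_1$ leaves a code of length five and dimension three, which has a word of size at most two. One of its two lifts, $\iota_2$, meets $\iota_1$ in at most one coordinate. So $\iota_2$ has size three and meets $\iota_1$ in exactly one. In the notation of Lemma \ref{lem:contain}, the dimensions of $N_1$, $N_2$, $N_3$, and $L$ are $10$, $10$, $8$, and $6$.

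The inclusions $L\to N_1$ and $L\to N_2$ are $4$--connected. The inclusions $N_1\to M$ and $L\to N_3$ are $5$--connected. So all these manifolds are simply connected, with the same $b_2$. Each $N_i$ has $T^3$ symmetry. By Lemma \ref{lem:two}, $N_3$ and $L$ are both cohomology spheres or both cohomology complex projective spaces. By Theorem \ref{A}, $\chi(N_1)=\chi(N_2)=2+4b_2$. Hence
\[\chi(M)=2(2+4b_2)+(2+3b_2)-2(2+2b_2)=2+7b_2 .\]
If $b_2=0$, we are done.

Let $b_2=1$, and let $z$ generate $H^2(M)$. The group $H_4(N_1)$ is a quotient of $H_4(L)=\Z$, and $z^2|_L\ne0$. So $H_4(N_1)=\Z$ and $H_i(M)\cong H_i(\CP^8)$ for $i\le4$. Restriction to $L$ shows that $z^2$ and $z^3$ generate $H^4(N_1)$ and $H^6(N_1)$. Hence $z^5$ generates $H^{10}(N_1)$, and $z^5y$ generates $H^{16}(M)$ for the class $y$ dual to $N_1$. Lemma \ref{lem:sign} with $P=L$ and $q=4$ gives $|\sigma(M)|\le1$, so $\sigma(M)=\pm1$.

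Finally, the other components of $M^{\iota_1}$ have dimension at most four and total Euler characteristic three. If $M$ were spin, they would all be two-spheres, which is impossible.
\end{proof}

\begin{lemma}
If all non-zero words have size at least four, then the first or second conclusion of Theorem \ref{D} holds.
\end{lemma}

\begin{proof}
By (C3), each fixed point lies in an eight-dimensional component for fourteen of the fifteen involutions. Each involution has at most one such component. So $14\chi(M)\le15\cdot3$ by Lemma \ref{lem:hamming}, and $\chi(M)\le3$.

Suppose $\chi(M)=3$. Some involution has size four at all three fixed points, so it has an eight-dimensional component $N$ with $\chi(N)=3$. By Theorem \ref{thm:large}(1), $N$ is fixed by a circle. Thus $N$ is simply connected and $N\to M$ is $2$--connected. By Theorem \ref{thm:large}(2), $N$ is a cohomology $\HP^2$. Hence $M$ is $2$--connected.
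\end{proof}

\section{Elliptic genus calculation}\label{sec:elliptic}

Let $M$ be spin, with $n\in\{12,16\}$. As in \cite{AK}, we apply a theorem of Hirzebruch and Slodowy \cite[p.~317]{HS} to an involution $\iota\in T$. It states that the elliptic genus vanishes if the codimensions of the components of $M^\iota$ are $2$ modulo $4$, and that it is constant if they are all at least $n/2$.

We may therefore assume that all words have even size. Fix $x\in M^T$ and a three-dimensional subcode at $x$. If $n=16$, choose it to avoid the word of size eight. On this subcode, half the size modulo two is a quadratic form in three variables over $\F_2$, so it has a non-trivial zero. This is a word $\iota$ of size four. By \eqref{eq:Frankel} and evenness, $|\iota|_y\ge4$ at every fixed point $y$. So every component of $M^\iota$ has codimension at least $8\ge n/2$, and the elliptic genus is constant. This completes the proofs of Theorems \ref{B} and \ref{D}.

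\end{document}
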